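\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{a4wide}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\ddbar}{\partial\bar{\partial}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title[A Miyaoka--Yau type inequality for period maps]{$L^2$-Betti numbers and a Miyaoka--Yau type inequality for period maps}
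\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(X,D)$ be a log smooth projective pair of dimension $n$ such that $X\setminus D$ carries a variation of Hodge structure with logarithmically immersive period map. We prove that $(K_X+D)^n$ is at most $(n(3n-1)/2)^{n-1}$ times the absolute value of the Euler characteristic of $X\setminus D$. The constant depends neither on the rank nor on the weight. The same bound holds for bases of families of stable curves of any genus with injective logarithmic Kodaira--Spencer map. In particular, compact manifolds of given dimension and Euler characteristic which can be immersed in some locally symmetric variety form finitely many deformation families.
\end{abstract}

\maketitle

\section{Introduction}
Let $X$ be a smooth complex projective variety of dimension $n\geq1$ and $D\subset X$ a simple normal crossing divisor, possibly empty. Put $X^o=X\setminus D$ and write $e(X^o)$ for its topological Euler characteristic. Suppose that $X^o$ is a neat arithmetic quotient of a bounded symmetric domain and that $X$ is a toroidal compactification. Then the theorem of Hirzebruch and Mumford \cite{Mumford} has two consequences.
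\begin{description}
\item[Positivity] $(-1)^ne(X^o)>0$.
\item[Proportionality] $(K_X+D)^n$ is a multiple of $|e(X^o)|$ by a factor which depends only on the domain. For the ball the factor is $(n+1)^{n-1}$.
\end{description}
One would like to know how much of this survives when $X^o$ merely carries a variation of Hodge structure, or a harmonic bundle, of maximal variation.

For Albanese maps, the abelian counterpart of period maps, the sign of Euler characteristics is governed by generic vanishing. This led J.~Koll\'ar \cite{Kollar1995} to ask about the sign of $\chi(X,K_X)$ for varieties with large fundamental group, and about its strict positivity for those of general type. For maps of generically maximal rank strictness can fail \cite{EL}. On the other hand, the theorem of Popa and Schnell \cite{PS} implies that $e(X)\neq0$ if $X$ is of general type and its Albanese map is finite. In the non-abelian direction, Shentu and Zhao \cite{SZ} showed that Koll\'ar's theorems on direct images, with coefficients in a variation of Hodge structure, follow from $L^2$ methods and the semi-positivity of Hodge metrics. The sign of Euler characteristics was obtained by Gromov \cite{Gromov} for K\"ahler hyperbolic manifolds, by Eyssidieux \cite{Eyssidieux} for variations of Hodge structure on compact manifolds, and by Arapura--Wang \cite{AW} and Deng--Wang \cite{DW1,DW2} for large linear representations. See \cite{Deng} for a survey, and \cite{AM,AT} for perverse sheaves on locally symmetric varieties.

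These results concern positivity. The aim of this paper is to prove proportionality, up to a constant which depends only on the dimension. Two features should be pointed out.
\begin{enumerate}
\item The bound is uniform over all period domains. Gromov's method gives a lower bound for $|e(X)|$ in terms of the volume of a hyperbolic K\"ahler form and the norm of its primitive, and this norm depends on the period domain. We use hyperbolicity only to determine signs.
\item The bound goes in the direction of the Miyaoka--Yau inequality $c_1^2\leq3c_2$. Semi-positivity gives only the opposite inequality $c_n\leq c_1^n$. For $n\geq2$ the ample bundles $\sO(1)^{\oplus n-1}\oplus\sO(m)$ on $\bP^n$ have unbounded ratio $c_1^n/c_n$.
\end{enumerate}

\begin{thm}\label{thm_main}
Assume that $(X,D)$ satisfies one of the following conditions.
\begin{enumerate}
\item[(a)] $D=\emptyset$, and $X$ carries a harmonic bundle $(H,\theta,h)$ such that $\theta(\xi)$ is nilpotent and nonzero for every tangent vector $\xi\neq0$. For instance, $X$ carries a polarized complex variation of Hodge structure with immersive period map.
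\item[(b)] $X^o$ carries a polarized $\bZ$-variation of Hodge structure with unipotent local monodromies, whose logarithmic Higgs field $\theta:T_X(-\log D)\to\End(H)$ is injective at every point of $X$. Here $H$ is the graded bundle of Deligne's canonical extension.
\item[(c)] $X$ carries a family of stable curves of genus $g\geq2$, smooth exactly over $X^o$, whose logarithmic Kodaira--Spencer map is injective at every point of $X$.
\end{enumerate}
Then we have:
\begin{description}
\item[Vanishing] The $L^2$-Betti numbers of the monodromy covering of $X^o$ vanish in all degrees different from $n$.
\item[Positivity] $(-1)^ne(X^o)>0$.
\item[Volume Inequality]
$$|e(X^o)|\leq(K_X+D)^n\leq\left(\frac{n(3n-1)}{2}\right)^{n-1}|e(X^o)|.$$
Every Chern number $c_{i_1}\cdots c_{i_s}$ of $\Omega^1_X(\log D)$ lies between the same two bounds.
\end{description}
\end{thm}

The main assertion is the last one. For $D=\emptyset$ the first two are essentially contained in \cite{Gromov,Eyssidieux,McMullen}. Condition (a) holds for every compact manifold immersed in a quotient of a bounded symmetric domain by a torsion free discrete group. Condition (b) holds for every smooth subvariety of a smooth toroidal compactification as above which is transversal to the boundary strata.

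\begin{cor}\label{cor_bounded}
Fix $n$ and $N$. The $n$-dimensional pairs $(X,D)$ as in Theorem \ref{thm_main} with $|e(X^o)|\leq N$ are log birationally bounded. Those with $D=\emptyset$ form finitely many deformation families. No bound on the rank, the weight or the genus is imposed.
\end{cor}

The proof rests on the following observation. Let $a_k=c_k(\Omega^1_X(\log D))\cdot(K_X+D)^{n-k}$. Since $\Omega^1_X(\log D)$ is nef, the ratios $a_{k-1}/a_k$ increase with $k$, by a theorem of Ross and Toma \cite{RT}. So it is enough to bound the last one. By an identity of Libgober and Wood \cite{LW}, the last ratio is determined by the variance of a distribution of Hodge numbers on $\{0,\dots,n\}$. The $L^2$ vanishing shows that these numbers are nonnegative, so the variance is at most $n^2/4$. The same identity has been used by Li \cite{Li} and Li--Ren \cite{LR} to obtain other Chern number inequalities on K\"ahler hyperbolic manifolds.

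We do not reach the most general statement one may hope for, namely the volume inequality for all varieties with large fundamental group. Nor is our constant optimal. See Remarks \ref{rmk_constant} and \ref{rmk_immersion}.

Section 2 proves vanishing and non-vanishing of $L^2$-Betti numbers for a class of coverings of $X^o$. Section 3 introduces the logarithmic Hodge numbers and determines their sign. Section 4 contains an abstract form of the volume inequality. In Section 5 we check its hypotheses in the three cases and prove Theorem \ref{thm_main}.

{\bf Notation:} We write $D=\sum D_i$ for the irreducible decomposition and $D_I=\bigcap_{i\in I}D_i$. If $x\in D$ lies on exactly $l$ components and $U$ is a small polydisc around $x$, we call $\pi_1(U\setminus D)=\bZ^l$ the local fundamental group at $x$. For two metrics, $\omega\sim\omega'$ means that $C^{-1}\omega'\leq\omega\leq C\omega'$ for a constant $C$.

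\section{$L^2$-Betti numbers of coverings}
\subsection{Admissible coverings}
Let $\pi:M\to X^o$ be a connected Galois covering with group $\Gamma$.

\begin{defn}
The covering $\pi$ is \emph{admissible} if $\Gamma$ is residually finite and the local fundamental group at every point of $D$ injects into $\Gamma$.
\end{defn}

Assume that $\pi$ is admissible. Choose normal subgroups $\Gamma_1\supset\Gamma_2\supset\cdots$ of $\Gamma$ of finite index $d_j$, with trivial intersection. Let $\bW_j$ be the direct image of the constant sheaf $\bC$ under $M/\Gamma_j\to X^o$. It is a unitary local system of rank $d_j$. For a local fundamental group $\bZ^l$ put $\Lambda_j=\bZ^l\cap\Gamma_j$. Then $\bZ^l$ acts on a stalk of $\bW_j$ by a multiple of the regular representation of $\bZ^l/\Lambda_j$, and
\begin{align}\label{align_lattices}
\Lambda_1\supset\Lambda_2\supset\cdots,\qquad\bigcap_j\Lambda_j=0.
\end{align}

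Let $Y\subset X^o$ be the complement of an open regular neighborhood of $D$. It is a compact manifold with boundary and a deformation retract of $X^o$. Put $\widetilde Y=\pi^{-1}Y$ and lift a triangulation of $Y$ to $\widetilde Y$. We write $H^k_{(2)}$ for reduced $\ell^2$-cohomology and $b_k^{(2)}$ for its von Neumann dimension over $\Gamma$. The $L^2$-Betti numbers of $\pi$ are $b_k^{(2)}(\pi):=b_k^{(2)}(\widetilde Y)$. They satisfy
\begin{align}\label{align_euler}
\sum_k(-1)^kb_k^{(2)}(\pi)=e(X^o).
\end{align}
We refer to \cite[Chapter 1]{Luck} for their basic properties, and we will need L\"uck's approximation theorem.

\begin{thm}[{\cite[Theorem 13.3]{Luck}}]\label{thm_Luck}
If $Z$ is a free $\Gamma$-CW complex with finite quotient, then $b_k^{(2)}(Z)=\lim_jb_k(Z/\Gamma_j)/d_j$ for every $k$.
\end{thm}

\begin{lem}\label{lem_boundary}
If $\pi$ is admissible, then $b_k^{(2)}(\partial\widetilde Y)=0$ for every $k$.
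\end{lem}
\begin{proof}
Let $\iota:X^o\to X$ be the inclusion. Then
$$H^\bullet(\partial\widetilde Y/\Gamma_j,\bC)=H^\bullet(\partial Y,\bW_j)=H^\bullet(D,(R\iota_\ast\bW_j)|_D).$$
At a point of $D$ with local fundamental group $\bZ^l$, the stalk cohomology of $R\iota_\ast\bW_j$ is a direct sum of $d_j/[\bZ^l:\Lambda_j]$ copies of $H^\bullet(\Lambda_j,\bC)$. Its dimension is $2^ld_j/[\bZ^l:\Lambda_j]$, which is $o(d_j)$ by (\ref{align_lattices}). Fix a triangulation of $D$ compatible with the strata $D_I$. The cohomology sheaves of $R\iota_\ast\bW_j$ are constant on each open simplex. Hence the total dimension of $H^\bullet(D,(R\iota_\ast\bW_j)|_D)$ is at most the sum of the stalk dimensions over the simplices, which is $o(d_j)$. Now apply Theorem \ref{thm_Luck}.
\end{proof}

\subsection{Vanishing and non-vanishing}
\begin{defn}\label{defn_hyperbolic}
The covering $\pi$ is \emph{hyperbolic} if the following two conditions hold.
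\begin{enumerate}
\item $M$ has a complete K\"ahler metric $\omega=d\beta$ with $\sup|\beta|_\omega<\infty$. Moreover, if $\omega_0$ is a hermitian metric on $X^o$, then $\omega\sim\pi^\ast\omega_0$ on the preimage of each compact subset of $X^o$.
\item $M$ has a negative $C^\infty$ strictly plurisubharmonic function.
\end{enumerate}
\end{defn}

The metric $\omega$ is not required to be $\Gamma$-invariant or to have bounded curvature. We use two known theorems.

\begin{thm}[Gromov {\cite[\S1]{Gromov}}]\label{thm_Gromov}
Let $(M,\omega)$ be a complete K\"ahler manifold of dimension $n$ with $\omega=d\beta$ and $\beta$ bounded. Then every $L^2$ harmonic form of degree $k\neq n$ is zero.
\end{thm}

\begin{thm}[Cheeger--Gromov \cite{CG}]\label{thm_CG}
Let the interior of a compact manifold with boundary carry a complete metric of finite volume and bounded curvature. Consider a Galois covering with injectivity radius bounded from below. Then the von Neumann dimension of the space of $L^2$ harmonic $k$-forms on the covering equals its $k$-th simplicial $L^2$-Betti number.
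\end{thm}

\begin{prop}\label{prop_betti}
If $\pi$ is admissible and hyperbolic, then $b_k^{(2)}(\pi)=0$ for $k\neq n$, and
$$b_n^{(2)}(\pi)=(-1)^ne(X^o)>0.$$
\end{prop}
\begin{proof}
Let $k\neq n$. The sequence
$$H^k_{(2)}(\widetilde Y,\partial\widetilde Y)\to H^k_{(2)}(\widetilde Y)\to H^k_{(2)}(\partial\widetilde Y)$$
is weakly exact \cite[Theorem 1.21]{Luck}. By Lemma \ref{lem_boundary} the first map has dense image, so it suffices to show that this map is zero.

Take a relative $\ell^2$-cocycle and let $\alpha$ be its Whitney form. It is a closed $L^2$ form on $\widetilde Y$ whose pullback to $\partial\widetilde Y$ vanishes. Its extension by zero is therefore closed on $M$ in the sense of distributions. It is square integrable for $\omega$, because $\omega\sim\pi^\ast\omega_0$ on $\widetilde Y$. By Theorem \ref{thm_Gromov} and the Kodaira decomposition, $\alpha$ is an $L^2$ limit of forms $d\gamma_\nu$, where $\gamma_\nu$ is smooth with compact support in $M$. Restricting to $\widetilde Y$, we see that $\alpha$ is zero in the reduced $L^2$ de Rham cohomology of $\widetilde Y$. The latter is identified with $H^k_{(2)}(\widetilde Y)$ by the Whitney map (\cite{Dodziuk}, and \cite{Schick} for manifolds with boundary). This proves the vanishing, and (\ref{align_euler}) gives $b_n^{(2)}(\pi)=(-1)^ne(X^o)$.

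Next we construct a nonzero $L^2$ holomorphic $n$-form on $M$. Let $\psi<0$ be strictly plurisubharmonic. Take coordinates $z$ centered at a point $x\in M$ and a cut-off function $\rho$ supported in the chart and equal to $1$ near $x$. For $C\gg0$ the function $\varphi=C\psi+n\rho\log|z|^2$ is bounded from above and satisfies $\sqrt{-1}\ddbar\varphi\geq\sqrt{-1}\ddbar\psi>0$. Put $v=\rho\,dz_1\wedge\cdots\wedge dz_n$. Since $M$ admits a complete K\"ahler metric, the H\"ormander--Demailly estimate \cite[Th\'eor\`eme 5.1]{Demailly} gives an $(n,0)$-form $u$ with $\dbar u=\dbar v$ and $\int_M|u\wedge\bar u|e^{-\varphi}<\infty$. Then $u$ is square integrable, holomorphic near $x$, and zero at $x$. So $v-u$ is the required form.

An $L^2$ holomorphic $n$-form is $L^2$ and harmonic for every K\"ahler metric. Take a K\"ahler metric of Poincar\'e type on $X^o$. It is complete, of finite volume and of bounded curvature \cite{Kobayashi}. Let $U$ be a small polydisc around a point of $D$ lying on $l$ components. By admissibility, each component of $\pi^{-1}(U\setminus D)$ is the universal covering of $U\setminus D$. On it the metric is equivalent to the product of $l$ hyperbolic metrics on horodiscs and $n-l$ flat metrics on discs. So unit balls of $M$ have volume bounded from below. Together with the curvature bound, this bounds the injectivity radius of $M$ from below. Theorem \ref{thm_CG} now gives $b_n^{(2)}(\pi)>0$.
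\end{proof}

\section{Logarithmic Hodge numbers}
\subsection{The Libgober--Wood identity}
\begin{defn}
For a vector bundle $E$ of rank $n$ on $X$ and $0\leq p\leq n$, put
$$h_p(E):=(-1)^{n-p}\int_X\ch(\wedge^pE)\,\td(E^\vee).$$
The numbers $h_p(\Omega^1_X(\log D))$ are the \emph{logarithmic Hodge numbers} of $(X,D)$.
\end{defn}

If $D=\emptyset$, they are the numbers $(-1)^{n-p}\chi(X,\Omega^p_X)$. In general they are only rational. The next lemma is a form of the identity of Libgober and Wood \cite{LW}. We include the computation since we need it for a bundle other than $\Omega_X^1$.

\begin{lem}\label{lem_LW}
For every vector bundle $E$ of rank $n$ on $X$,
$$c_1(E)c_{n-1}(E)+6\sum_{p=0}^np(n-p)h_p(E)=\frac{n(3n-1)}{2}\,c_n(E).$$
\end{lem}
\begin{proof}
Let $x_1,\dots,x_n$ be the Chern roots of $E$, and omit $E$ from the notation. Then
$$\sum_ph_p(1+t)^p=\int_X\prod_{i=1}^n\frac{x_i\big((1+t)e^{x_i}-1\big)}{e^{x_i}-1}=\int_X\prod_{i=1}^n\Big(x_i+t\Big(1+\frac{x_i}{2}+\frac{x_i^2}{12}+\cdots\Big)\Big).$$
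Compare the coefficients of $1$, $t$ and $t^2$, using $\sum_{i\neq j}x_i^2\prod_{m\neq i,j}x_m=c_1c_{n-1}-nc_n$. This gives
$$\sum_ph_p=c_n,\qquad\sum_pp\,h_p=\frac n2c_n,\qquad\sum_p\binom p2h_p=\frac{n(n-1)}{8}c_n+\frac{c_1c_{n-1}-nc_n}{12}.$$
The lemma follows because $p(n-p)=(n-1)p-2\binom p2$.
\end{proof}

\subsection{Positivity}
We now show that the logarithmic Hodge numbers are limits of normalized Euler characteristics along a tower of finite coverings. Let $\pi$ be admissible. Let $\cW_j$ be the Deligne extension of $\bW_j\otimes\sO_{X^o}$ to $X$ whose residues $R_i$ along the $D_i$ have eigenvalues in $[0,1)$. We use two facts.
\begin{enumerate}
\item Since $\bW_j$ is unitary, the logarithmic Hodge--de Rham spectral sequence degenerates \cite{Timmerscheidt}:
\begin{align}\label{align_degeneration}
\sum_{p+q=k}\dim H^q(X,\Omega^p_X(\log D)\otimes\cW_j)=\dim H^k(X^o,\bW_j)=b_k(M/\Gamma_j).
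\end{align}
\item Suppose that every nonempty $D_I$ is connected. Then by \cite[Appendix B]{EV},
\begin{align}\label{align_ch}
\ch(\cW_j)=\sum_{\alpha}\Tr\Big(\prod_iR_i^{\alpha_i}\Big)\prod_i\frac{(-D_i)^{\alpha_i}}{\alpha_i!}.
\end{align}
The sum is over multi-indices $\alpha$. The trace is taken at a point of $D_I$, where $I=\{i\mid\alpha_i>0\}$, and terms with $D_I=\emptyset$ are zero.
\end{enumerate}

\begin{prop}\label{prop_hodge}
Assume that $X^o$ has an admissible covering $\pi$ with $b_k^{(2)}(\pi)=0$ for all $k\neq n$. Then $h_p(\Omega^1_X(\log D))\geq0$ for every $p$.
\end{prop}
\begin{proof}
Blow up the strata of $D$ in order of increasing dimension. The dual complex is replaced by its barycentric subdivision, so every nonempty $D_I$ becomes connected. The new logarithmic cotangent bundle is the pullback of the old one, and the new local fundamental groups are subgroups of the old ones. Thus we may assume that (\ref{align_ch}) applies.

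Fix a general point of a nonempty $D_I$. The joint eigenvalues of the residues $(R_i)_{i\in I}$ lie in $[0,1)^I$, which we identify with $(\bR/\bZ)^I$. They run over the annihilator of $\Lambda_j\subset\bZ^I$, each with the same multiplicity. Let $\mu_j$ be the uniform probability measure on this finite group. Its Fourier coefficient at $m\in\bZ^I$ is $1$ if $m\in\Lambda_j$ and $0$ otherwise. By (\ref{align_lattices}) and Weyl's criterion, $\mu_j$ converges to the Lebesgue measure. Monomials are Riemann integrable on $[0,1)^I$, so
$$\lim_j\frac1{d_j}\Tr\Big(\prod_iR_i^{\alpha_i}\Big)=\prod_i\frac1{\alpha_i+1}.$$
By (\ref{align_ch}) we obtain
\begin{align}\label{align_limit}
\lim_j\frac{\ch(\cW_j)}{d_j}=\prod_i\frac{1-e^{-D_i}}{D_i}\quad\textrm{in }H^\bullet(X,\bR).
\end{align}
On the other hand, the exact sequence $0\to T_X(-\log D)\to T_X\to\bigoplus_i\sO_{D_i}(D_i)\to0$ gives
$$\td(T_X(-\log D))=\td(T_X)\prod_i\frac{1-e^{-D_i}}{D_i}.$$
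Hence (\ref{align_limit}) and the Riemann--Roch theorem yield
$$h_p(\Omega^1_X(\log D))=\lim_j\frac{(-1)^{n-p}}{d_j}\chi(X,\Omega^p_X(\log D)\otimes\cW_j).$$
By (\ref{align_degeneration}) and Theorem \ref{thm_Luck}, the group $H^q(X,\Omega^p_X(\log D)\otimes\cW_j)$ has dimension $o(d_j)$ unless $p+q=n$. Therefore
$$h_p(\Omega^1_X(\log D))=\lim_j\frac1{d_j}\dim H^{n-p}(X,\Omega^p_X(\log D)\otimes\cW_j)\geq0.$$
\end{proof}

\section{An abstract volume inequality}
We need two properties of a nef vector bundle $E$ of rank $n$ on $X$. First, its Schur numbers are nonnegative \cite[Theorem 2.5]{DPS}. By Pieri's rule this implies
\begin{align}\label{align_DPS}
0\leq c_n(E)\leq c_{i_1}(E)\cdots c_{i_s}(E)\leq c_1(E)^n\quad\textrm{whenever }i_1+\cdots+i_s=n.
\end{align}
The second is the higher rank Khovanskii--Teissier inequality.

\begin{thm}[Ross--Toma \cite{RT}]\label{thm_RT}
Let $E$ be a nef vector bundle of rank $n$ and $L$ a nef divisor on $X$. Then the numbers $a_k=c_k(E)\cdot L^{n-k}$ satisfy $a_k^2\geq a_{k-1}a_{k+1}$ for $0<k<n$.
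\end{thm}

In \cite{RT} this is proved for $E$ and $L$ ample. To pass to the nef case, fix an ample divisor $A$ and a rational number $t>0$. On a suitable smooth finite covering of $X$ the $\bQ$-twist $E\langle tA\rangle$ becomes an ample vector bundle \cite[Theorem 4.1.10 and \S6.2]{Lazarsfeld}. Apply the ample case there, with a multiple of $L+tA$, and let $t\to0$.

\begin{thm}\label{thm_abstract}
Assume that $\Omega^1_X(\log D)$ is nef and that $X^o$ has an admissible hyperbolic covering. Put $r_n=n(3n-1)/2$. Then $(-1)^ne(X^o)>0$, and for $1\leq k\leq n$,
$$|e(X^o)|\leq c_k(\Omega^1_X(\log D))\cdot(K_X+D)^{n-k}\leq r_n^{\,n-k}\,|e(X^o)|.$$
In particular, every Chern number of $\Omega^1_X(\log D)$ lies between $|e(X^o)|$ and $r_n^{\,n-1}|e(X^o)|$.
\end{thm}
\begin{proof}
Put $E=\Omega^1_X(\log D)$ and $a_k=c_k(E)\cdot c_1(E)^{n-k}$. The logarithmic Gauss--Bonnet formula and Proposition \ref{prop_betti} give
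$$a_n=(-1)^ne(X^o)>0.$$
By (\ref{align_DPS}) we have $a_k\geq a_n$ for all $k$. This is the lower bound, and it shows that all $a_k$ are positive.

By Propositions \ref{prop_betti} and \ref{prop_hodge}, all $h_p(E)$ are nonnegative. Lemma \ref{lem_LW} then gives $a_{n-1}\leq r_na_n$. Applying Theorem \ref{thm_RT} with $L=K_X+D$, we get
$$\frac{a_0}{a_1}\leq\frac{a_1}{a_2}\leq\cdots\leq\frac{a_{n-1}}{a_n}\leq r_n.$$
Hence $a_k\leq r_n^{\,n-k}a_n$. Since $a_1=c_1(E)^n$, the last assertion follows from (\ref{align_DPS}).
\end{proof}

Note that the metric $\omega$ and the norm of its primitive do not appear in the conclusion.

\section{Non-abelian Hodge theory and the volume inequality}
\subsection{Harmonic bundles and variations of Hodge structure}
Let $(H,\theta,h)$ be a harmonic bundle of rank $r$ on $X^o$. Thus $\theta$ is a holomorphic Higgs field, and $\nabla=\nabla_h+\theta+\theta^\ast$ is flat, where $\nabla_h$ is the Chern connection. Let $\Gamma$ be the monodromy group of $\nabla$ and $\pi:M\to X^o$ the corresponding covering. The group $\Gamma$ is finitely generated and linear, hence residually finite by Malcev's theorem. If $\theta:T_{X^o}\to\End(H)$ is injective at every point, then $\xi\mapsto|\theta(\xi)|_h^2$ is a hermitian metric $\omega_\theta$ on $X^o$.

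The potential in the next proof is the pullback of a Busemann function under the pluriharmonic map. That the curvature of the target makes variations of Hodge structure hyperbolic is an idea of Eyssidieux \cite{Eyssidieux}.

\begin{prop}\label{prop_potential}
Assume that $\theta(\xi)$ is nilpotent and nonzero for every tangent vector $\xi\neq0$ of $X^o$, and that $\omega_\theta$ is complete. Then $\pi$ is hyperbolic.
\end{prop}
\begin{proof}
Let $s\neq0$ be a local flat section of a harmonic bundle. Let $\xi=\partial/\partial z$ be a coordinate vector field and put $A=\theta(\xi)$. Flatness means that $\nabla_{h,\xi}s=-As$ and $\nabla_{h,\bar\xi}s=-A^\ast s$. Since $A$ is holomorphic, we find
$$\partial_z|s|^2=-2\langle As,s\rangle,\qquad\partial_z\partial_{\bar z}|s|^2=2|As|^2+2|A^\ast s|^2.$$
Writing $v^\perp$ for the component of $v$ orthogonal to $s$, we get
\begin{align}\label{align_levi}
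\partial_z\partial_{\bar z}\log|s|^2=2\,\frac{|(As)^\perp|^2+|(A^\ast s)^\perp|^2}{|s|^2}.
\end{align}

On $M$ there is a flat frame $s_1,\dots,s_r$. Define
$$b=\sum_{k=1}^r\log|s_1\wedge\cdots\wedge s_k|_h^2.$$
At a given point, let $(A_{ij})$ be the matrix of $A$ in the orthonormal basis obtained from $s_1,\dots,s_r$ by the Gram--Schmidt process. Apply (\ref{align_levi}) to the section $s_1\wedge\cdots\wedge s_k$ of the harmonic bundle $\wedge^kH$. The right-hand side is $2\sum_{j\leq k<i}(|A_{ij}|^2+|A_{ji}|^2)$. Summing over $k$ gives
$$\partial_z\partial_{\bar z}b=2\sum_{i\neq j}|i-j|\,|A_{ij}|^2,\qquad\partial_zb=-2\sum_{i=1}^r(r+1-i)A_{ii}.$$
The nilpotent matrices of norm one form a compact set, and none of them is diagonal. So there is $c>0$, depending only on $r$, with $\sum_{i\neq j}|A_{ij}|^2\geq c|A|^2$. It follows that
$$\omega:=\sqrt{-1}\ddbar b\sim\pi^\ast\omega_\theta\quad\textrm{on }M,\qquad\sup_M|db|_\omega<\infty.$$
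This proves condition (1) of Definition \ref{defn_hyperbolic}. For small $\varepsilon>0$ we have
$$\sqrt{-1}\ddbar(-e^{-\varepsilon b})=\varepsilon e^{-\varepsilon b}\big(\omega-\varepsilon\sqrt{-1}\partial b\wedge\dbar b\big)>0,$$
which proves condition (2).
\end{proof}

\begin{prop}\label{prop_ab}
In cases {\rm(a)} and {\rm(b)} of Theorem \ref{thm_main}, the bundle $\Omega^1_X(\log D)$ is nef and the monodromy covering is admissible and hyperbolic.
\end{prop}
\begin{proof}
In both cases $\theta$ identifies $T_X(-\log D)$ with a subbundle of $\End(H)$. Since $\theta\wedge\theta=0$, this subbundle is annihilated by the Higgs field $[\theta,-]$ of $\End(H)$.

In case (a), the curvature of $\End(H)$ in the direction $\xi$, evaluated on a vector $B$, is $|[\theta(\xi),B]|^2-|[\theta(\xi)^\ast,B]|^2$. Hence $T_X$ is Griffiths semi-negative and $\Omega^1_X$ is nef. There is no boundary, so $\pi$ is admissible and $\omega_\theta$ is complete. Proposition \ref{prop_potential} applies.

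Consider case (b). For a polarized variation of Hodge structure with unipotent local monodromies, the dual of a subbundle annihilated by the logarithmic Higgs field is nef \cite{Zuo,Brunebarbe}. Applied to the endomorphism variation, this shows that $\Omega^1_X(\log D)$ is nef.

Let $D=\{z_1\cdots z_l=0\}$ in coordinates centered at $x\in D$, and let $N_1,\dots,N_l$ be the logarithms of the local monodromies. Up to a nonzero constant independent of $i$, the residue of the connection along $z_i=0$ is $N_i$. The value of $\theta(z_i\partial/\partial z_i)$ at $x$ is the map which this residue induces on the graded bundle. So the injectivity of $\theta$ at $x$ forces $N_1,\dots,N_l$ to be linearly independent. Thus $m\mapsto\exp(\sum m_iN_i)$ is injective on $\bZ^l$, and $\pi$ is admissible.

In particular all local monodromies around the $D_i$ have infinite order. By Griffiths' theorem \cite[\S9]{Griffiths}, the period map $X^o\to\Gamma\backslash\mathcal D$ is then proper, where $\mathcal D$ is the period domain. The metric $\omega_\theta$ is the pullback of a homogeneous metric on $\mathcal D$, so it is complete. Finally $\theta(\xi)$ lowers the Hodge degree, hence is nilpotent. Proposition \ref{prop_potential} applies again.
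\end{proof}

\subsection{Families of stable curves}
The period map of a family of curves is not always an immersion, even when the Kodaira--Spencer map is injective. So we work on the Teichm\"uller space $\mathcal T_g$.

\begin{prop}\label{prop_c}
In case {\rm(c)} of Theorem \ref{thm_main}, the bundle $\Omega^1_X(\log D)$ is nef. The covering defined by the monodromy in the mapping class group is admissible and hyperbolic.
\end{prop}
\begin{proof}
Let $f:\mathcal C\to X$ be the family. The dual of the logarithmic Kodaira--Spencer map is a surjection $f_\ast\omega_{\mathcal C/X}^{\otimes2}\to\Omega^1_X(\log D)$. The first bundle is nef by Koll\'ar's theorem \cite[\S4]{Kollar1990}, and hence so is the second.

The mapping class group is residually finite \cite{Grossman}. Let $D=\{z_1\cdots z_l=0\}$ in coordinates centered at $x\in D$. The smoothing parameter $t_\nu$ of a node $\nu$ of $f^{-1}(x)$ is a unit times $\prod_iz_i^{m_{\nu i}}$. At $x$, the logarithmic Kodaira--Spencer map sends $z_i\partial/\partial z_i$ to $\sum_\nu m_{\nu i}t_\nu\partial/\partial t_\nu$. So the matrix $(m_{\nu i})$ has rank $l$. The monodromy around $z_i=0$ is $\prod_\nu\tau_\nu^{m_{\nu i}}$, where $\tau_\nu$ is the Dehn twist along the vanishing cycle of $\nu$. These twists form a basis of a free abelian group. Therefore $\pi$ is admissible.

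The family defines a holomorphic immersion $M\to\mathcal T_g$. By McMullen's theorem \cite{McMullen}, $\mathcal T_g$ has a complete K\"ahler metric which is invariant under the mapping class group and has a bounded primitive. Its pullback to $M$ is $\Gamma$-invariant and has a bounded primitive. It is complete because the moduli map $X^o\to M_g$ is proper. Finally, $\mathcal T_g$ is a bounded domain by the Bers embedding, so $M$ has a negative strictly plurisubharmonic function.
\end{proof}

\subsection{Proof of the main results}
\begin{proof}[Proof of Theorem \ref{thm_main}]
By Propositions \ref{prop_ab} and \ref{prop_c}, the bundle $\Omega^1_X(\log D)$ is nef and the monodromy covering is admissible and hyperbolic. Proposition \ref{prop_betti} gives the vanishing and the positivity. Theorem \ref{thm_abstract} gives the volume inequality.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_bounded}]
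By Theorem \ref{thm_main}, the nef divisor $K_X+D$ is big and its volume is at most $r_n^{\,n-1}N$. Log canonical pairs of general type with reduced boundary, fixed dimension and bounded volume are log birationally bounded (\cite[Theorem 1.3]{HMX14} and \cite[Theorem 3.1]{HMX13}).

Let $D=\emptyset$. Since $\Omega^1_X$ is nef, $X$ contains no rational curve, so the nef and big divisor $K_X$ is ample. Canonically polarized manifolds of fixed dimension and bounded volume form finitely many deformation families \cite{KM}.
\end{proof}

We close with two points which our method does not settle.

\begin{rmk}[On the constant]\label{rmk_constant}
Ball quotients show that the constant in Theorem \ref{thm_main} cannot be smaller than $(n+1)^{n-1}$. For $n=2$ this value is optimal by the logarithmic Miyaoka--Yau inequality, whereas our argument gives $5$. We do not know whether $(n+1)^{n-1}$ suffices for all $n$.
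\end{rmk}

\begin{rmk}[On the immersion hypothesis]\label{rmk_immersion}
Proposition \ref{prop_hodge} and Lemma \ref{lem_LW} do not use nefness. They give
$$(K_X+D)\cdot c_{n-1}(\Omega^1_X(\log D))\leq\frac{n(3n-1)}2\,(-1)^ne(X^o)$$
whenever $X^o$ has an admissible covering whose $L^2$-Betti numbers are concentrated in degree $n$. If the period map is only finite, the logarithmic cotangent bundle need not be nef and Theorem \ref{thm_RT} is not available. We have not proved the volume inequality in that generality. We also have not proved its analogue with $\chi(X,K_X)$ in place of $|e(X)|$.
\end{rmk}

\begin{thebibliography}{99}
\bibitem{AM} M.~Akdenizli and S.~Memariansorkhabi, \emph{Euler characteristics of perverse sheaves on complex ball quotients}, arXiv:2611.31124.
\bibitem{AT} M.~Akdenizli and Q.-A.~Tran, \emph{Perverse Euler characteristics of Hermitian locally symmetric spaces}, arXiv:2609.10946.
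\bibitem{AW} D.~Arapura and B.~Wang, \emph{Perverse sheaves on varieties with large fundamental groups}, J. Differential Geom. 129 (2025).
\bibitem{Brunebarbe} Y.~Brunebarbe, \emph{Symmetric differentials and variations of Hodge structures}, J. Reine Angew. Math. 743 (2018).
\bibitem{CG} J.~Cheeger and M.~Gromov, \emph{Bounds on the von Neumann dimension of $L^2$-cohomology and the Gauss--Bonnet theorem for open manifolds}, J. Differential Geom. 21 (1985).
\bibitem{Demailly} J.-P.~Demailly, \emph{Estimations $L^2$ pour l'op\'erateur $\bar\partial$ d'un fibr\'e vectoriel holomorphe semi-positif au-dessus d'une vari\'et\'e k\"ahl\'erienne compl\`ete}, Ann. Sci. \'Ecole Norm. Sup. 15 (1982).
\bibitem{DPS} J.-P.~Demailly, T.~Peternell and M.~Schneider, \emph{Compact complex manifolds with numerically effective tangent bundles}, J. Algebraic Geom. 3 (1994).
\bibitem{Deng} Y.~Deng, \emph{Topology, hyperbolicity, and the Shafarevich conjecture for complex algebraic varieties}, arXiv:2512.24458.
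\bibitem{DW1} Y.~Deng and B.~Wang, \emph{Linear Chern--Hopf--Thurston conjecture}, preprint, 2024.
\bibitem{DW2} Y.~Deng and B.~Wang, \emph{$L^2$-vanishing theorem and a conjecture of Koll\'ar}, preprint, 2024.
\bibitem{Dodziuk} J.~Dodziuk, \emph{De Rham--Hodge theory for $L^2$-cohomology of infinite coverings}, Topology 16 (1977).
\bibitem{EL} L.~Ein and R.~Lazarsfeld, \emph{Singularities of theta divisors and the birational geometry of irregular varieties}, J. Amer. Math. Soc. 10 (1997).
\bibitem{EV} H.~Esnault and E.~Viehweg, \emph{Logarithmic de Rham complexes and vanishing theorems}, Invent. Math. 86 (1986).
\bibitem{Eyssidieux} P.~Eyssidieux, \emph{K\"ahler hyperbolicity and variations of Hodge structures}, in: New trends in algebraic geometry, London Math. Soc. Lecture Note Ser. 264, 1999.
\bibitem{Griffiths} P.~Griffiths, \emph{Periods of integrals on algebraic manifolds, III}, Publ. Math. IH\'ES 38 (1970).
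\bibitem{Gromov} M.~Gromov, \emph{K\"ahler hyperbolicity and $L_2$-Hodge theory}, J. Differential Geom. 33 (1991).
\bibitem{Grossman} E.~Grossman, \emph{On the residual finiteness of certain mapping class groups}, J. London Math. Soc. 9 (1974).
\bibitem{HMX13} C.~Hacon, J.~McKernan and C.~Xu, \emph{On the birational automorphisms of varieties of general type}, Ann. of Math. 177 (2013).
\bibitem{HMX14} C.~Hacon, J.~McKernan and C.~Xu, \emph{ACC for log canonical thresholds}, Ann. of Math. 180 (2014).
\bibitem{Kobayashi} R.~Kobayashi, \emph{K\"ahler--Einstein metric on an open algebraic manifold}, Osaka J. Math. 21 (1984).
\bibitem{Kollar1990} J.~Koll\'ar, \emph{Projectivity of complete moduli}, J. Differential Geom. 32 (1990).
\bibitem{Kollar1995} J.~Koll\'ar, \emph{Shafarevich maps and automorphic forms}, Princeton University Press, 1995.
\bibitem{KM} J.~Koll\'ar and T.~Matsusaka, \emph{Riemann--Roch type inequalities}, Amer. J. Math. 105 (1983).
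\bibitem{Lazarsfeld} R.~Lazarsfeld, \emph{Positivity in algebraic geometry I, II}, Springer, 2004.
\bibitem{Li} P.~Li, \emph{K\"ahler hyperbolic manifolds and Chern number inequalities}, Trans. Amer. Math. Soc. 372 (2019).
\bibitem{LR} P.~Li and Y.~Ren, \emph{The $\chi_y$-genus, Chern number inequalities and signature}, arXiv:2603.27964.
\bibitem{LW} A.~Libgober and J.~Wood, \emph{Uniqueness of the complex structure on K\"ahler manifolds of certain homotopy types}, J. Differential Geom. 32 (1990).
\bibitem{Luck} W.~L\"uck, \emph{$L^2$-invariants: theory and applications to geometry and $K$-theory}, Springer, 2002.
\bibitem{McMullen} C.~McMullen, \emph{The moduli space of Riemann surfaces is K\"ahler hyperbolic}, Ann. of Math. 151 (2000).
\bibitem{Mumford} D.~Mumford, \emph{Hirzebruch's proportionality theorem in the non-compact case}, Invent. Math. 42 (1977).
\bibitem{PS} M.~Popa and C.~Schnell, \emph{Kodaira dimension and zeros of holomorphic one-forms}, Ann. of Math. 179 (2014).
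\bibitem{RT} J.~Ross and M.~Toma, \emph{Hodge--Riemann relations for Schur classes of ample vector bundles}, Ann. Sci. \'Ec. Norm. Sup\'er. 56 (2023).
\bibitem{Schick} T.~Schick, \emph{Analysis on $\partial$-manifolds of bounded geometry, Hodge--de Rham isomorphism and $L^2$-index theorem}, Shaker, 1996.
\bibitem{SZ} J.~Shentu and C.~Zhao, \emph{$L^2$-extension of adjoint bundles and Koll\'ar's conjecture}, arXiv preprint, 2021.
\bibitem{Timmerscheidt} K.~Timmerscheidt, \emph{Mixed Hodge theory for unitary local systems}, J. Reine Angew. Math. 379 (1987).
\bibitem{Zuo} K.~Zuo, \emph{On the negativity of kernels of Kodaira--Spencer maps on Hodge bundles and applications}, Asian J. Math. 4 (2000).
\end{thebibliography}

\end{document}
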